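\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Higher Du Bois singularities of secant varieties]{Higher Du Bois singularities of secant varieties:\\ an exact criterion and sharp bounds}
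\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olano, Raychaudhury and Song proved that the secant variety of a smooth projective variety $X$ is pre-$p$-Du Bois if the embedding line bundle $L$ has a positivity property called $(Q_p)$. We give a necessary and sufficient condition, valid for every $3$-very ample $L$, by comparing the Du Bois complex of the secant variety with that of the affine cone over $X$. When $L$ separates $2$-jets, we deduce that the vanishing hypothesis in $(Q_p)$ is necessary. We also determine which pluri-adjoint series $lK_X+dA+B$ always have $(Q_p)$, replacing bounds that are exponential in $\dim X$ by the optimal ones. Finally, we decide in each degree when the zeroth cohomology sheaf of the Du Bois complex of a normal secant variety is reflexive.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of secant varieties are known to be mild when the embedding is positive enough. Ullery \cite{Ull} proved that they are normal, and Chou and Song \cite{CS} that they are Du Bois. Olano, Raychaudhury and Song \cite{ORS} extended this to the higher Du Bois conditions of \cite{SVV}. The question studied here is: \emph{how much positivity do the higher Du Bois conditions actually require?}

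Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$, embedded in $\PP^N=\PP(H^0(L))$ by a $3$-very ample line bundle $L$. Its secant variety $\Sigma$ has dimension $2n+1$ and is smooth away from $X$. It is called \emph{pre-$p$-Du Bois} if the graded pieces $\DB^k_\Sigma$ of its Du Bois complex satisfy $\cH^i(\DB^k_\Sigma)=0$ for $i\geq1$ and $0\le k\leq p$.

For $x\in X$, let $b_x:F_x\to X$ be the blow-up of $x$, with exceptional divisor $E_x$, and put $M_x=b_x^*L(-2E_x)$. In \cite{ORS}, $L$ is said to have property $(Q_p)$ if, for every $x$:
\begin{itemize}
\item[$(Q1)$] $\Sym^jH^0(M_x)\to H^0(M_x^j)$ is surjective for all $j\geq1$;
\item[$(Q2)$] $M_x$ is ample;
\item[$(Q3_p)$] $H^i(\Omega^q_{F_x}\otimes M_x^j)=0$ for all $i,j\geq1$ and $0\leq q\leq p$.
\end{itemize}

\begin{theorem}[\cite{Ull,CS,ORS}]\label{old}
If $L$ has $(Q_p)$, then $\Sigma$ is normal and pre-$p$-Du Bois. If in addition $2p\leq n$, then $\Sigma$ is $p$-Du Bois exactly when $H^a(\cO_X)=0$ for $1\leq a\leq p$.
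\end{theorem}

Property $(Q_p)$ is verified in \cite{ORS} for $L=lK_X+dA+B$, with $A$ very ample and $B$ nef. The bounds on $l$ and $d$ involve binomial coefficients, and are exponential in $n$ once $p$ is about $n/2$. Later work has gone in other directions. The papers \cite{CLPS,CP} treat projective normality and the case $p=0$, also for higher secant varieties. The local cohomology of $\Sigma$ was studied under $(Q_n)$ in \cite{OR}, and then under $3$-very ampleness alone in \cite{CDOR}. As far as we know, no converse to Theorem \ref{old} and no optimal bound for $p\geq1$ has been given.

\medskip
\noindent\textbf{Higher Du Bois singularities.} Our criterion has a global part and a local part. The global part is Bott vanishing for the powers of $L$:
\begin{itemize}
\item[$(B_p)$] $H^i(\Omega_X^q\otimes L^j)=0$ for all $i,j\geq1$ and $0\leq q\leq p$.
\end{itemize}
For $i\geq1$, set
$$\mathsf H^{i,q}=\bigoplus_{j\geq1}\Big(H^i(\Omega^q_X\otimes L^j)\oplus H^i(\Omega_X^{q-1}\otimes L^j)\Big).$$
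By \cite[\S7]{SVV}, this is $\cH^i(\DB^q)$ of the affine cone $\operatorname{Spec}\bigoplus_jH^0(L^j)$. So $(B_p)$ says that the cone is pre-$p$-Du Bois.

For the local part, fix $x\in X$. Choose $s_0,\dots,s_n\in H^0(L)$ with $s_0(x)\neq0$ such that the $y_i=s_i/s_0$, $1\le i\le n$, are local coordinates centered at $x$. Let $\LL$ be the total space of $L^{-1}$, on which $s_0$ defines a function $\tau$. Then $(y,\tau)$ are coordinates on $\LL$ at the point $x$ of the zero section. Let $\mathfrak n=(y,\tau)$, and let $P^q$ be the space of germs at this point of holomorphic $q$-forms whose pull-back to $\{\tau=0\}$ is zero. Let $G^q\subset P^q$ consist of the global algebraic forms on $\LL$. Let $I^q\subset P^q$ consist of the polynomial forms that are invariant under the birational involution
$$\iota(y,\tau)=(-\tau y,\,1/\tau).$$
The local condition at $x$ is:
\begin{itemize}
\item[$(S_q)$] $P^q=G^q+I^q+\mathfrak n^rP^q$ for all $r\geq1$.
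\end{itemize}

\begin{introthm}\label{A}
Let $L$ be any $3$-very ample line bundle, and let $x\in X$.
\begin{enumerate}
\item For all $k\ge0$ and $i\geq1$ there is a linear map of analytic stalks
$$\cH^i(\DB^k_\Sigma)^{\an}_x\longrightarrow\bigoplus_{a=0}^k\Omega^{a,\an}_{X,x}\otimes_\C\mathsf H^{i,k-a},$$
which is bijective for $i\geq2$ and surjective for $i=1$. If $L\otimes A^{-3}$ is globally generated for some very ample $A$, it is also bijective for $i=1$.
\item $\Sigma$ is pre-$p$-Du Bois at $x$ if and only if $(B_p)$ holds and $(S_q)$ holds at $x$ for $0\leq q\leq p$.
\end{enumerate}
\end{introthm}

In particular, if $L\otimes A^{-3}$ is globally generated, then \emph{the secant variety is pre-$p$-Du Bois if and only if the cone is.}

The local condition becomes much simpler when $L$ \emph{separates $2$-jets}, meaning that $H^0(L)\to L\otimes\cO_X/\mathfrak m_x^3$ is surjective for all $x$. This holds for a product of two very ample bundles, and it is automatic for $n\leq2$ (Lemma \ref{easy}). Consider the following two conditions.
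\begin{itemize}
\item[$(J_1)$] At every $x$, the map $H^0(\Omega^1_X\otimes L)\to\C^n\oplus\Sym^2\C^n$ given by
$$\textstyle\sum_i f_i\,dy_i\otimes s_0\longmapsto\big(f_i(x),\ (\partial_if_k+\partial_kf_i)(x)\big)$$
is surjective.
\item[$(J_2)$] $\Omega_X^2\otimes L$ is globally generated.
\end{itemize}

\begin{introthm}\label{B}
Assume that $L$ is $3$-very ample and separates $2$-jets. For each $p\geq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma$ is pre-$p$-Du Bois;
\item[(ii)] $L$ satisfies $(Q3_p)$;
\item[(iii)] $L$ satisfies $(B_p)$, and $(J_q)$ for $1\leq q\leq\min\{p,2\}$.
\end{enumerate}
The implications \textup{(ii)}$\Rightarrow$\textup{(i)}$\Rightarrow$\textup{(iii)} hold for every $3$-very ample $L$.
\end{introthm}

The implication (ii)$\Rightarrow$(i) is \cite[Theorem A]{ORS}. We do not know whether (i) implies (ii) when $n\geq3$ and $L$ does not separate $2$-jets. In that case the exact criterion is the one in Theorem \ref{A}.

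\medskip
\noindent\textbf{Sharp bounds.} Having a necessary condition allows us to find the optimal effective form of Theorem \ref{old}.

\begin{introthm}\label{C}
Let $0\leq p\leq n-1$.
\begin{enumerate}
\item Let $L=lK_X+dA+B$ with $A$ very ample, $B$ nef and $l\geq p+1$. Assume that
\begin{enumerate}
\item[(a)] $d\geq l(n+1)+3$, or
\item[(b)] $K_X$ is nef, $p\geq1$ and $d\geq p(n+2)+1$.
\end{enumerate}
Then $L$ is $3$-very ample and has $(Q_p)$, so $\Sigma$ is normal and pre-$p$-Du Bois. If $p=n-1$, then $L$ has $(Q_{p'})$ for all $p'$.
\item Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $e\geq n+2$, and let $L=\cO_X(c)$ with $c\geq3$. Then $\Sigma$ is pre-$p$-Du Bois if and only if $c\geq(p+1)e-n-1$.
\end{enumerate}
\end{introthm}

Take $c=l(e-n-2)+d$ and $e\gg0$ in (2). If $0\le l\leq p$, we see that no value of $d$ guarantees that $\Sigma$ is pre-$p$-Du Bois. If $l=p+1$, we see that (b) cannot be lowered. Also, on $\PP^n$ the bound (a) is needed for $3$-very ampleness. Hence, for $l,p\geq0$, the bundle $lK_X+dA+B$ has $(Q_p)$ for all $(X,A,B)$ of dimension $n$ \emph{if and only if}
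$$l\geq\min\{p+1,n\}\qquad\text{and}\qquad d\geq l(n+1)+3.$$
For instance, $nK_X+(n^2+n+3)A+B$ has $(Q_p)$ for all $p$. For $p=1$ and $l=2$, the bound $d\geq3n+4$ of \cite{ORS} ($3n+3$ if $n\geq3$) becomes $d\geq2n+5$, and $d\geq n+3$ if $K_X$ is nef.

\medskip
\noindent\textbf{Reflexivity.} The remaining condition in the definition of $p$-Du Bois singularities needs no further positivity. Let $j_U:U=\Sigma\setminus X\to\Sigma$ be the inclusion, and let $\delta_k:\cH^0(\DB^k_\Sigma)\to j_{U*}\Omega_U^k$ be the restriction map. If $\Sigma$ is normal, the target is the sheaf $\Omega_\Sigma^{[k]}$ of reflexive forms.

\begin{introthm}\label{D}
Let $L$ be any $3$-very ample line bundle. For $0\leq k\leq2n$, the map $\delta_k$ is an isomorphism if and only if
$$H^a(\cO_X)=0\quad\text{for all }a\text{ with }\max\{1,k-n\}\leq a\leq\min\{k,n\}.$$
The map $\delta_{2n+1}$ is an isomorphism if and only if $H^n(\cO_X)=0$.
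\end{introthm}

Under $(Q_p)$, \cite[Theorem B]{ORS} treats $\delta_1,\dots,\delta_p$ simultaneously. Under $(Q_n)$, that paper also settles $k=2n$ and $k=2n+1$, and gives a sufficient condition for $n+2\leq k\leq2n-1$. For the top degree, see also \cite{CS,CDOR}.

\begin{introcor}\label{E}
Assume that $L$ is $3$-very ample and separates $2$-jets, and that $\Sigma\neq\PP^N$. Then $\Sigma$ is $p$-Du Bois if and only if $\Sigma$ is normal, $2p\leq n$, $H^a(\cO_X)=0$ for $1\leq a\leq p$, and the equivalent conditions of Theorem \ref{B} hold.
\end{introcor}

\noindent\textbf{Some examples.} The following are applications of Theorem \ref{B}.

\begin{example}[Curves]
If $n=1$, then $K_X+L$ is very ample, so $(J_1)$ holds. For any $p$, it follows that $\Sigma$ is pre-$p$-Du Bois if and only if $H^1(L)=0$. Sufficiency was observed in \cite{ORS}, and the failure for canonical curves in \cite{CS}.
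\end{example}

\begin{example}[Abelian varieties]
Here $\Omega^1_X$ is trivial, so $(B_p)$, $(J_1)$ and $(J_2)$ hold. Thus $\Sigma$ is pre-$p$-Du Bois for all $p$ whenever $L$ is $3$-very ample and separates $2$-jets.
\end{example}

\begin{example}[K3 surfaces]
Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbb ZL$ and $L^2=20$. Then $L$ is $3$-very ample by \cite{Knu}, and $(B_p)$ holds for all $p$ by \cite{Tot}. Riemann--Roch gives $h^0(\Omega_X^1\otimes L)=L^2-20=0$, so $(J_1)$ fails. The cone is pre-$p$-Du Bois for all $p$, but $\Sigma$ is not pre-$1$-Du Bois. So the local conditions cannot be omitted.
\end{example}

The arguments of \cite{Ull,CS,ORS} filter by the order of vanishing along the fibers of a resolution. This gives sufficient conditions only, since the cohomology of different graded pieces might cancel. We show that, away from the diagonal, a neighborhood of the exceptional divisor is a family of copies of a neighborhood of $X$ in $\LL$, where the filtration splits. Any cancellation is then confined to an explicit space of jets.

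Section \ref{prelim} contains background, the analysis of jets, and the proof of Theorem \ref{C}(1). The other results are proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

We write line bundles additively or multiplicatively, as convenient.

\subsection{Hodge theory and differential forms}

Following \cite{SVV}, a variety $Z$ is \emph{$p$-Du Bois} if it is seminormal and pre-$p$-Du Bois, its singular locus has codimension at least $2p+1$, and $\cH^0(\DB_Z^k)$ is reflexive for $0\le k\leq p$. Seminormality is equivalent to $\cO_Z=\cH^0(\DB^0_Z)$.

Let $\mathcal Z$ be a smooth divisor in a manifold $\mathcal Y$. We write
$$\Omega^k_{\mathcal Y,\mathcal Z}=\Omega^k_{\mathcal Y}(\log\mathcal Z)(-\mathcal Z),\qquad
\Omega^k_{\mathcal Y,\mathcal Z}\langle m\rangle=\Omega^k_{\mathcal Y,\mathcal Z}\big/\Omega^k_{\mathcal Y,\mathcal Z}(-m\mathcal Z).$$
The first is the sheaf of forms whose pull-back to $\mathcal Z$ is zero. We regard the second as a sheaf of vector spaces on $\mathcal Z$.

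Suppose that $\mathcal Y$ is the total space of a line bundle $\mathcal M^{-1}$, with zero section $\mathcal Z$ and local fiber coordinate $\tau$. A form of degree $j\geq1$ for the scaling of the fibers can be written uniquely as $\tau^j\alpha+d(\tau^j\beta)$, with $\alpha,\beta$ forms on $\mathcal Z$. The terms $\tau^j\alpha$ and $\tau^j\beta$ do not depend on the choice of $\tau$. So there is a $\C$-linear isomorphism
\begin{equation}\label{split}
\Omega^k_{\mathcal Y,\mathcal Z}\langle m\rangle\cong\bigoplus_{j=1}^m\big(\Omega^k_{\mathcal Z}\otimes\mathcal M^j\ \oplus\ \Omega_{\mathcal Z}^{k-1}\otimes\mathcal M^j\big).
\end{equation}
For a manifold $D$, the same holds $\cO_D$-linearly for relative forms on $D\times\mathcal Y$ over $D$.

We will also use the following fact. If the fixed locus of an involution of a manifold is a divisor, then the regular forms on the quotient are exactly the invariant regular forms. This is clear in coordinates in which the involution changes one sign.

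\subsection{Preliminaries on secant varieties}

We recall the standard resolution; see \cite{Ver}, \cite{Ull} and \cite[\S2]{ORS}. Let
$$\PP=\{(\xi,z)\in X^{[2]}\times\PP^N\mid z\in\langle\xi\rangle\},$$
a $\PP^1$-bundle over the Hilbert scheme $X^{[2]}$. The projection $t:\PP\to\Sigma$ is an isomorphism over $U$. The scheme $t^{-1}(X)$ is the smooth divisor
$$\Phi=\{(\xi,z)\mid z\in\xi\}\cong\operatorname{Bl}_\Delta(X\times X).$$
The map $\pi=t|_\Phi:\Phi\to X$ is smooth with fibers $F_x$, and $\cO_\PP(-\Phi)|_{F_x}\cong M_x$. If $\Sigma\neq\PP^N$, then $X$ is the singular locus of $\Sigma$.

\begin{lemma}\label{thick}
Every $3$-very ample $L$ satisfies $(Q2)$. Moreover, for $m\gg0$,
$$\cH^i(\DB^k_\Sigma)\cong R^it_*\big(\Omega^k_{\PP,\Phi}\langle m\rangle\big)\qquad\text{for all }i\geq1,\ k\geq0.$$
\end{lemma}

\begin{proof}
As $\cO_\PP(-\Phi)=\mathcal I_X\cdot\cO_\PP$, the bundle $M_x$ is globally generated. It is ample on $E_x$. If it were not ample, it would contract a curve not contained in $E_x$. There would then be distinct points $x_1,x_2\in X\setminus\{x\}$ with $x_2$ in the span of $x_1$ and the embedded tangent space $\mathbb T_x$. The line $\overline{x_1x_2}$ would meet $\mathbb T_x$, and hence some tangent line at $x$. This gives a subscheme of $X$ of length $4$ in a plane, a contradiction.

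By \cite[Proposition 3.3]{Ste}, there is an exact triangle
$$\mathbf Rt_*\Omega^k_{\PP,\Phi}\to\DB_\Sigma^k\to\Omega_X^k\xrightarrow{+1}.$$
The surjection $\Omega^k_\Sigma\to\Omega^k_X$ factors through $\cH^0(\DB^k_\Sigma)$. Hence $\cH^i(\DB^k_\Sigma)\cong R^it_*\Omega^k_{\PP,\Phi}$ for $i\geq1$. Since $-\Phi$ is $t$-ample, relative Serre vanishing for $\Omega^k_{\PP,\Phi}(-m\Phi)$ finishes the proof.
\end{proof}

\subsection{Jets of twisted forms}

Let $b:F\to\C^n$ be the blow-up of the origin, with exceptional divisor $E$. Give $y_i$ and $dy_i$ weight $1$, and let $\Omega^q_{(w)}$ be the space of polynomial $q$-forms of weight $w$. Let $\theta$ be contraction with the Euler field $\sum y_i\partial_i$. For $j\geq1$, let $W_j^q$ be the space of germs at $0$ of holomorphic $q$-forms $\omega=\sum_w\omega_w$ such that
$$\omega_w=0\ \text{ for }w<2j,\qquad\theta\omega_{2j}=0.$$

\begin{lemma}\label{blowup}
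For $j\geq1$, we have $R^ib_*\Omega_F^q(-2jE)=0$ for $i\geq1$. The analytic stalk of $b_*\Omega^q_F(-2jE)$ at $0$ is $W_j^q$.
\end{lemma}

\begin{proof}
For $a\geq1$, the bundle $\Omega^q_F(-aE)|_E$ is an extension of $\Omega_E^q(a)$ by $\Omega_E^{q-1}(a+1)$. It has no higher cohomology, by Bott vanishing on $E=\PP^{n-1}$. The theorem on formal functions gives the first claim.

In the chart $y=r\cdot(1,z_2,\dots,z_n)$ we have $b^*\omega_w=r^w(\alpha_w+\frac{dr}r\wedge\beta_w)$ and $b^*\theta\omega_w=r^w\beta_w$, where $\alpha_w,\beta_w$ are forms in $z$. Thus $b^*\omega\in r^{2j}\Omega_F^q$ exactly when $\alpha_w=0$ for $w<2j$ and $\beta_w=0$ for $w\leq2j$.
\end{proof}

Using the coordinates $y$ at $x\in X$ and the trivialization $s_0$, we obtain maps
$$\ev_j^q:H^0(\Omega_X^q\otimes L^j)\longrightarrow\Omega^{q,\an}_{X,x}/W_j^q.$$
By Lemma \ref{blowup}, their surjectivity does not depend on these choices. The same lemma gives $H^i(\Omega^q_{F_x}\otimes M_x^j)\cong H^i(\Omega_X^q\otimes L^j)$ for $i\geq2$, and an exact sequence
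$$0\to\operatorname{coker}\ev_j^q\to H^1(\Omega^q_{F_x}\otimes M_x^j)\to H^1(\Omega^q_X\otimes L^j)\to0.$$
Therefore
\begin{equation}\label{Q3}
(Q3_p)\iff(B_p)\text{ holds and }\ev_j^q\text{ is surjective for all }x,\ j\geq1,\ q\leq p.
\end{equation}

The map $\theta$ is symmetrization on $\Omega^1_{(2)}$, and it is injective on $\Omega^2_{(2)}$. So for $q=1,2$, condition $(J_q)$ says exactly that $\ev_1^q$ is surjective at every point. The next result shows that these two maps control all the others.

\begin{proposition}\label{jets}
Assume that $L$ separates $2$-jets and satisfies $(J_q)$ for $1\leq q\leq\min\{p,2\}$. Then $\ev_j^q$ is surjective for all $x$, all $j\geq1$ and all $0\le q\leq p$.
\end{proposition}

\begin{proof}
Let $\Lambda_j^q$ be the span of the lowest weight terms at $x$ of the sections of $\Omega_X^q\otimes L^j$. Then $\Lambda_j^q\wedge\Lambda_{j'}^{q'}\subset\Lambda_{j+j'}^{q+q'}$. It suffices to prove that
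$$\Omega^q_{(w)}\subset\Lambda_j^q\ \text{ for }w<2j,\qquad\text{and}\qquad\theta\big(\Lambda_j^q\cap\Omega^q_{(2j)}\big)=\theta\,\Omega^q_{(2j)}.$$
By assumption, $\Lambda_1^0$ contains $1$, $y_i$ and $y_iy_k$. If $p\geq1$, then $\Lambda_1^1$ contains $dy_i$. It also contains, for each quadratic form $h$, a form $\eta_h$ of weight $2$ with $\theta\eta_h=h$. If $p\geq2$, then $\Lambda_1^2$ contains $dy_i\wedge dy_k$.

A monomial $q$-form of weight $w$ is a product of $\lceil q/2\rceil+\lceil(w-q)/2\rceil$ factors of the types $y_i$, $y_iy_k$, $dy_i$, $dy_i\wedge dy_k$. For $w\leq2j$ this number is at most $j$, unless $w=2j$ and $q$ is odd. Only this last case remains.

If $q=1$, take a monomial $g$ of degree $2j-2$. Then $g\eta_h\in\Lambda_j^1$ and $\theta(g\eta_h)=gh$. These products span the polynomials of degree $2j$, as required.

Now let $q\geq3$ be odd. Cartan's formula gives $\theta\,\Omega^q_{(2j)}=\theta\,d\Omega^{q-1}_{(2j)}$, so it suffices to show that $d\Omega^{q-1}_{(2j)}\subset\Lambda_j^q$. A monomial in $\Omega^{q-1}_{(2j)}$ is a product of $j$ factors of the types $y_iy_k$ and $dy_i\wedge dy_k$, and at least one factor is of the second type. By the Leibniz rule, we only need
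$$dh\wedge dy_i\wedge dy_k\in\Lambda_2^3\qquad\text{for }h\text{ quadratic}.$$
Choose $s\in H^0(L)$ with lowest term $h$, and $\omega\in H^0(\Omega^2_X\otimes L)$ with lowest term $dy_i\wedge dy_k$. If $s$ and $\omega$ are both multiplied by a function $g$, then $ds\wedge\omega-s\,d\omega$ is multiplied by $g^2$. So this expression is a global section of $\Omega^3_X\otimes L^2$. It equals $dh\wedge dy_i\wedge dy_k$ up to terms of weight at least $5$.
\end{proof}

\begin{lemma}\label{easy}
\begin{enumerate}
\item An $(n+1)$-very ample line bundle separates $2$-jets.
\item If $L\otimes A^{-3}$ is globally generated for a very ample $A$, then $L$ is $3$-very ample and all the maps $\ev^q_j$ are surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a nonzero functional $\lambda$ on $\cO_X/\mathfrak m_x^3$ kills all sections. It factors through the quotient by the ideal $\{f\mid\lambda(f\cO_X)=0\}$. This quotient is Gorenstein with $\mathfrak m_x^3=0$, so it has length at most $n+2$. This contradicts $(n+1)$-very ampleness.

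(2) The bundle $A^3$ is $3$-very ample and separates $2$-jets. By restriction from projective space, $\Omega_X^q\otimes A^{q+1}$ is globally generated. So $\Omega^1_X\otimes A^3$ separates $1$-jets, and $\Omega_X^2\otimes A^3$ is globally generated. All these properties are preserved by tensoring with a globally generated line bundle. Now apply Proposition \ref{jets}.
\end{proof}

\subsection{The $(Q_p)$-property for pluri-adjoint series}

In this subsection $A$ is very ample and $B$ is nef. By Kodaira vanishing, $K_X+(n+1)A+B$ is $0$-regular with respect to $A$, hence globally generated.

The next lemma is a form of the Grassmann bundle argument of Demailly \cite{Dem}; see also \cite{Man}.

\begin{lemma}\label{grass}
Let $\mathcal E$ be a vector bundle of rank $r$ on $X$, and let $1\leq q\leq r-1$. Let $C$ be a line bundle such that $\bigwedge^q\mathcal E\otimes C$ is globally generated, and let $H$ be ample. Then
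$$H^i\big(\textstyle\bigwedge^q\mathcal E\otimes(K_X+q\det\mathcal E+(r+1)C+H)\big)=0\qquad\text{for }i\geq1.$$
\end{lemma}

\begin{proof}
Let $g:\mathbb G\to X$ be the bundle of rank $q$ quotients of $\mathcal E$, with Pl\"ucker line bundle $\zeta$. Then $\mathbf Rg_*\zeta=\bigwedge^q\mathcal E$ and $K_{\mathbb G}=g^*(K_X+q\det\mathcal E)-r\zeta$. So the group in question is
$$H^i\big(\mathbb G,\ K_{\mathbb G}+(r+1)(\zeta+g^*C)+g^*H\big).$$
As $\zeta+g^*C$ is globally generated and $g$-ample, $(r+1)(\zeta+g^*C)+g^*H$ is ample. Kodaira vanishing applies.
\end{proof}

\begin{proposition}\label{bott}
Let $0\leq q\leq n-1$ and let $H$ be ample. Then $H^i(\Omega_X^q\otimes\mathcal L)=0$ for all $i\geq1$ in each of the following cases:
\begin{enumerate}
\item $\mathcal L=(q+1)(K_X+(n+1)A)+H$;
\item $K_X$ is nef and $\mathcal L=(q+1)K_X+q(n+2)A+H$.
\end{enumerate}
\end{proposition}

The same vanishing for $\mathcal L=(q+1)K_X+2q(n+1)A+H$ is contained in \cite[\S3]{Lac}.

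\begin{proof}
The case $q=0$ is Kodaira vanishing, so let $q\geq1$. For (1), apply Lemma \ref{grass} with $\mathcal E=\Omega_X^1$ and $C=(q+1)A$.

We prove (2) by induction on $q$. Put $V=H^0(A)$ and $\widetilde\Omega^q=\bigwedge^q(J^1A\otimes A^{-1})$, where $J^1A$ is the bundle of $1$-jets. There is an exact sequence
\begin{equation}\label{atiyah}
0\to\Omega_X^q\to\widetilde\Omega^q\to\Omega_X^{q-1}\to0.
\end{equation}
The bundle $J^1A$ is generated by $V$, and $\det\widetilde\Omega^1=K_X$. By Lemma \ref{grass} with $\mathcal E=\widetilde\Omega^1$ and $C=qA$, the sheaf $\widetilde\Omega^q\otimes\mathcal L$ has no higher cohomology.

For $0\leq a\leq n+1$, the bundle $K_X+(n+2-a)A+H$ is ample. So by induction $\Omega_X^{q-1}\otimes\mathcal L(-aA)$ has no higher cohomology. In particular $\Omega_X^{q-1}\otimes\mathcal L(-A)$ is $0$-regular, and
$$V\otimes H^0(\Omega_X^{q-1}\otimes\mathcal L(-A))\to H^0(\Omega_X^{q-1}\otimes\mathcal L)$$
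is surjective. This map factors through $H^0(\widetilde\Omega^q\otimes\mathcal L)$, by taking the wedge product with the $1$-jet of an element of $V$. The cohomology sequence of \eqref{atiyah}, twisted by $\mathcal L$, now gives the claim.
\end{proof}

\begin{lemma}\label{Q1}
The bundle $L=K_X+(n+3)A+B$ satisfies $(Q1)$.
\end{lemma}

\begin{proof}
Put $L_0=L-2A$ and $H_x=b_x^*A-E_x$, so that $M_x=b_x^*L_0+2H_x$. The bundle $H_x$ is generated by $V_x=H^0(H_x)$. Fix $j\geq1$ and $k\geq0$, and let $\mathcal F=jb_x^*L_0+kH_x$. Write $jL_0=K_X+(n+1)A+B'$ with $B'$ nef. Then
$$\mathcal F-iH_x=K_{F_x}+(n-1+k-i)H_x+b_x^*(2A+B').$$
For $1\leq i\leq n-1+k$, the group $H^i(\mathcal F-iH_x)$ is zero by Kawamata--Viehweg vanishing. The only other case with $1\le i\leq n$ is $k=0$, $i=n$. There the group is dual to $H^0(-E_x-b_x^*(A+B'))=0$.

The Koszul complex of $V_x\otimes\cO_{F_x}\to H_x$ therefore shows that $V_x\otimes H^0(\mathcal F)\to H^0(\mathcal F+H_x)$ is surjective. Hence $H^0(M_x^j)=H^0(L_0^j)\cdot V_x^{2j}$. Since $L_0=K_X+(n+1)A+B$, the map $\Sym^jH^0(L_0)\to H^0(L_0^j)$ is surjective by \cite[Theorem 1]{EL}. Thus $H^0(M_x^j)=(H^0(L_0)\cdot V_x^2)^j$, and $H^0(L_0)\cdot V_x^2\subset H^0(M_x)$.
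\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(1)}]
In both cases $L=K_X+(n+3)A+B'$ with $B'$ nef, so $(Q1)$ holds by Lemma \ref{Q1}.

We claim that $L-3A$ is globally generated. In case (a) it is a sum of $l$ bundles of the form $K_X+(n+1)A+(\text{nef})$. In case (b) we have $X\not\cong\PP^n$, so the nef bundle $H_x$ has $H_x^n=A^n-1>0$. Hence
$$b_x^*(L-3A)-E_x=K_{F_x}+nH_x+b_x^*B'$$
has no $H^1$, and $x$ is not a base point of $L-3A$.

By Lemmas \ref{easy} and \ref{thick}, $L$ is $3$-very ample, it satisfies $(Q2)$, and all $\ev_j^q$ are surjective. For $q\leq p$ and $j\geq1$, the bundle $jL$ has the form in Proposition \ref{bott}(1) in case (a), and the form in Proposition \ref{bott}(2) in case (b). So $(B_p)$ holds, and \eqref{Q3} gives $(Q3_p)$. Finally, $(B_{n-1})$ implies $(B_{p'})$ for all $p'$, by Kodaira vanishing.
\end{proof}

\section{The Du Bois complex of the secant variety}\label{main}

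In \S\ref{model} and \S\ref{criterion} we work in the analytic topology. This is harmless, because analytification is faithful and exact, and commutes with higher direct images under projective morphisms. We fix $x\in X$ and $s_0,\dots,s_n$ as in the Introduction.

\subsection{A neighborhood of the exceptional divisor}\label{model}

We begin with a universal model. Let $Y$ be the variety of pairs $(\ell,\eta)$, where $\ell\subset\C^n$ is a line through $0$ and $\eta=\{v_1,v_2\}$ is a subscheme of $\ell$ of length $2$. Taking $(v_1+v_2,\,v_1v_2)$ identifies $Y$ with the total space of $\cO(-1)\oplus\cO(-2)$ on $\PP^{n-1}$. The divisor $\{0\in\eta\}$ is then $F=\operatorname{Bl}_0\C^n$, and $Y$ is the total space of $\cO_F(2E)$ with zero section $F$.

Over $F\setminus E$, the standard trivialization of $\cO_F(2E)$ gives coordinates $(y',\tau')$ on $Y$, with
$$v_1+v_2=y',\qquad v_1v_2=-\tau'\,y'^{\,2}.$$
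Consider the morphism
$$\psi_0:F\times\C\to Y,\qquad(\ell,y,\tau)\mapsto(\ell,\{y,-\tau y\}).$$
In these coordinates it is given by
\begin{equation}\label{kappa}
(y',\tau')=\kappa(y,\tau):=\Big((1-\tau)y,\ \frac{\tau}{(1-\tau)^2}\Big).
\end{equation}
The map $\kappa$ fixes $\{\tau=0\}$ pointwise, and it is a local biholomorphism at every point of this hyperplane, \emph{including the origin}. It is closely related to the secant cumulant coordinates used for Segre varieties in \cite{MOZ}.

We return to $X$. Identify $\mathbb A=\{s_0\neq0\}\subset\PP^N$ with the affine hyperplane $\{s_0=1\}$ in $H^0(L)^*$. Let $\mu=(s_1,\dots,s_n):H^0(L)^*\to\C^n$. The restriction of $\mu$ to $X\cap\mathbb A$ has a local inverse $\gamma:D\to X\cap\mathbb A$ on a ball $D$ about $0$, with $\gamma(0)=x$.

Put $Z=D\times X$, and let $\Gamma\subset Z$ be the graph of $\gamma$. The open subset $\widetilde Z=\pi^{-1}(\gamma(D))$ of $\Phi$ is the blow-up $\rho:\widetilde Z\to Z$ along $\Gamma$. Near $\widetilde Z$, the map $\mu\circ t$ takes values in $D$.

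A point of $\LL$ is a pair $(x',v)$, where $x'\in X$ and $v\in H^0(L)^*$ lies on the line defined by $x'$. Here $\tau=s_0(v)$. For $(u,x',v)\in D\times\LL$ near the zero section $Z$, put
$$u'=(1+\tau)u-\mu(v),\qquad z=\frac{\gamma(u')+v}{1+\tau}\in\mathbb A.$$
Then $\mu(z)=u$. If $x'\in\gamma(D)$, write $x'=\gamma(u+y)$. This defines coordinates $(u,y,\tau)$ near $\Gamma$, in which $u'=u-\tau y$. For $u=0$ they are the coordinates of the Introduction. Near $Z$, the points $x'$ and $\gamma(u')$ therefore coincide only when $(u,x')\in\Gamma$. So near $Z\setminus\Gamma$ we can define
$$\psi(u,x',v)=\big(\{x',\gamma(u')\},\,z\big)\in\PP.$$

\begin{proposition}\label{nbhd}
\begin{enumerate}
\item The map $\psi$ is a local biholomorphism at each point of $Z\setminus\Gamma$. It restricts to $\rho^{-1}$ on $Z\setminus\Gamma$, and $\mu\circ t\circ\psi=u$.
\item Near $\rho^{-1}(\Gamma)$, the pair $(\PP,\Phi)$ is isomorphic over $D$ to $(D\times Y,D\times F)$ near $D\times E$. Under this isomorphism, $\rho=\mathrm{id}\times b$ and $\psi=\mathrm{id}\times\kappa$.
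\end{enumerate}
\end{proposition}

\begin{proof}
(1) The substitution $(u,x',v)\mapsto(u',x',v)$ is inverted by $u=(u'+\mu(v))/(1+\tau)$. The map $(X\times X)\setminus\Delta\to X^{[2]}$ is \'etale, and $v\mapsto[\gamma(u')+v]$ is an affine chart on the line through $\gamma(u')$ and $x'$. So $\psi$ is a local biholomorphism. The other assertions follow from the formulas.

(2) Consider the open set of $(\xi,z)\in\PP$ with $\xi\subset\gamma(D)$ and $z\in\mathbb A$. The affine map $\mu$ embeds $\xi$. It therefore maps $\langle\xi\rangle\cap\mathbb A$ isomorphically onto the affine line spanned by $\mu(\xi)$. With $u=\mu(z)$, the map
$$(\xi,z)\longmapsto\big(u,\ \langle\mu(\xi)\rangle-u,\ \mu(\xi)-u\big)\in\C^n\times Y$$
is thus injective. It is a holomorphic map between manifolds of dimension $2n+1$, hence an open embedding. It takes the condition $z\in\xi$ to $0\in\eta$. It takes $\psi(u,y,\tau)$ to $(u,\C y,\{y,-\tau y\})$. Setting $\tau=0$ identifies $\rho$.
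\end{proof}

\subsection{Secant varieties with pre-$p$-Du Bois singularities}\label{criterion}

We first restate $(S_q)$ in terms of finite-dimensional spaces. For $m\geq1$, let $T_m^q$ be the quotient of $P^q/\tau^mP^q$ by the classes of all the forms
\begin{equation}\label{local}
\kappa^*\sum_{j}\big(\tau'^j\alpha_j+d(\tau'^j\beta_j)\big),\qquad\alpha_j\in W_j^q,\quad\beta_j\in W_j^{q-1}.
\end{equation}
Here the sum is finite, $j\ge1$, and $\alpha_j,\beta_j$ are forms in $y'$. Each $W^q_j$ contains all forms of high enough order, and $\kappa^*$ preserves $\mathfrak n^rP^q$ and $\tau^mP^q$. So $\mathfrak n^rP^q$ maps to zero in $T_m^q$ for $r\gg m$, and $T^q_m$ is finite-dimensional. Let
$$\sigma_m^q:G^q\to T_m^q$$
be the natural map.

\begin{lemma}\label{S}
\begin{enumerate}
\item For the $\tau$-adic filtrations, the associated graded map of $\sigma_m^q$ in degree $j\le m$ is $\ev_j^q\oplus\ev_j^{q-1}$.
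\item If $(S_q)$ holds, then every $\sigma_m^q$ is surjective. If $\sigma^q_m$ is surjective for all $m\gg0$, then $(S_q)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{kappa}, $\kappa^*$ is the identity on the graded pieces $\tau^{j-1}P^q/\tau^jP^q$. By \eqref{split}, the $j$-th graded piece of $T_m^q$ is therefore
$$\Omega^{q,\an}_{X,x}/W_j^q\ \oplus\ \Omega^{q-1,\an}_{X,x}/W_j^{q-1}.$$
The $j$-th graded piece of $G^q$ is $H^0(\Omega_X^q\otimes L^j)\oplus H^0(\Omega_X^{q-1}\otimes L^j)$, again by \eqref{split}.

(2) We claim that $I^q$ is the space of pull-backs by $\psi_0$ of the global algebraic sections of $\Omega^q_{Y,F}$. Such a pull-back is regular on $F\times\C$, hence polynomial in $(y,\tau)$. It lies in $P^q$, and it is invariant because $\psi_0\circ\iota=\psi_0$.

For the converse, let $\widetilde Y=\{(\ell,v_1,v_2)\}$ be the total space of $\cO(-1)^{\oplus2}$. Then $Y$ is its quotient by the involution exchanging $v_1$ and $v_2$. The substitution $(v_1,v_2)=(y,-\tau y)$ identifies $\{v_1\neq0\}$ with $(\C^n\setminus0)\times\C$, and identifies the involution with $\iota$. A form in $I^q$ is regular on $\{v_1\neq0\}$, and by invariance also on $\{v_2\neq0\}$. The remaining locus has codimension $2$. So the form is regular on $\widetilde Y$, and it descends to $Y$. Its pull-back to $F\cong\{v_2=0\}$ is zero. This proves the claim.

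By \eqref{split} on $Y$ and Lemma \ref{blowup}, the claim says that $I^q$ consists of the forms \eqref{local} with polynomial $\alpha_j$ and $\beta_j$. Hence
$$T_m^q=P^q/(I^q+\tau^mP^q+\mathfrak n^rP^q)\qquad\text{for }r\gg m.$$
Both assertions follow, since $\tau^m\in\mathfrak n^m$.
\end{proof}

Fix $m\geq1$, and consider the sheaves
$$\mathcal A^k=\Omega^k_{\PP,\Phi}\langle m\rangle|_{\widetilde Z}\ \text{ on }\widetilde Z,\qquad
\mathcal B^k=\Omega^k_{D\times\LL,Z}\langle m\rangle\ \text{ on }Z.$$
The first restriction is simply to the open subset $\widetilde Z$ of $\Phi$. Both sheaves are $\cO_D$-modules, through $\mu\circ t$ and $u$ respectively. We identify $\Gamma$ with $D$.

\begin{proposition}\label{compare}
We have $R^i\rho_*\mathcal A^k=0$ for $i\geq1$, and there is an $\cO_D$-linear exact sequence
$$0\to\rho_*\mathcal A^k\xrightarrow{\ \psi^*\ }\mathcal B^k\to\bigoplus_{a=0}^k\Omega_\Gamma^a\otimes_\C T_m^{k-a}\to0.$$
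In the coordinates $(u,y,\tau)$, write a section of $\mathcal B^k$ as $\sum_Idu_I\wedge\omega_I(u)$, where the $\omega_I(u)$ are forms in $(y,\tau)$. The last map sends it to $\sum_I du_I\otimes[\omega_I(u)]$.
\end{proposition}

\begin{proof}
Away from $\Gamma$, the map $\rho$ is an isomorphism, and so is $\psi^*$ by Proposition \ref{nbhd}(1).

Near $\Gamma$, we may replace $(\PP,\Phi)$ by $(D\times Y,D\times F)$, by Proposition \ref{nbhd}(2). Separate the terms $du_I$ and apply the relative form of \eqref{split}. This writes $\mathcal A^k$ as a direct sum of pull-backs to $D\times F$ of sheaves $\Omega_F^q(-2jE)$ with $1\leq j\leq m$. By Lemma \ref{blowup} and flat base change, $R^i\rho_*\mathcal A^k=0$ for $i\geq1$.

For the same reason, the stalk of $\rho_*\mathcal A^k$ at a point of $\Gamma$ consists of the classes of the holomorphic forms
$$\sum_Idu_I\wedge\sum_{j=1}^m\big(\tau'^j\alpha_{I,j}(u)+d(\tau'^j\beta_{I,j}(u))\big)$$
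such that $\alpha_{I,j}(u)\in W_j^{k-|I|}$ and $\beta_{I,j}(u)\in W_j^{k-|I|-1}$ for every $u$. Here $d$ is taken in $(y',\tau')$.

Now $\psi=\mathrm{id}\times\kappa$, and $\kappa$ is a local biholomorphism at the origin which does not depend on $u$. So $\psi^*$ extends across $\Gamma$ to an injection $\rho_*\mathcal A^k\to\mathcal B^k$. By the definition of $T^q_m$, its cokernel is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\pr:Z\to D$ be the projection, and take $m\gg0$. By Lemma \ref{thick} and Proposition \ref{compare},
$$\cH^i(\DB_\Sigma^k)^{\an}_x\cong(R^i\pr_*\rho_*\mathcal A^k)_0\qquad\text{for }i\geq1.$$
Use the product structure of $D\times\LL$, together with \eqref{split} and Serre vanishing. This gives
$$R^i\pr_*\mathcal B^k\cong\bigoplus_a\Omega_D^a\otimes\mathsf H^{i,k-a}\quad(i\geq1),\qquad
\pr_*\mathcal B^k\cong\bigoplus_a\Omega_D^a\otimes G^{k-a}_{\leq m},$$
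where $G^q_{\leq m}$ is the part of $G^q$ of degree at most $m$ in $\tau$.

The last term in Proposition \ref{compare} is supported on the section $\Gamma$ of $\pr$, so it has no higher direct images. The long exact sequence therefore gives the isomorphisms in (1) for $i\geq2$. For $i=1$ it gives
\begin{equation}\label{H1}
0\to(\operatorname{coker}\varepsilon^k)_0\to\cH^1(\DB_\Sigma^k)_x^{\an}\to\bigoplus_a\Omega^a_{D,0}\otimes\mathsf H^{1,k-a}\to0,
\end{equation}
where
$$\varepsilon^k:\bigoplus_a\Omega_D^a\otimes G_{\leq m}^{k-a}\longrightarrow\bigoplus_a\Omega_D^a\otimes T_m^{k-a}$$
is a map of free $\cO_D$-modules of finite rank.

The coordinates on the factor $\LL$ are $(u+y,\tau)$. So rewriting a form in the coordinates $(u,y,\tau)$ can only increase the number of factors $du_i$. Thus $\varepsilon^k$ is triangular with respect to $a$, and at $u=0$ its diagonal blocks are $\mathrm{id}\otimes\sigma_m^{k-a}$. The block with $a=0$ is a quotient of $\varepsilon^k$. By Nakayama's lemma,
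\begin{equation}\label{nak}
(\operatorname{coker}\varepsilon^k)_0=0\text{ for all }k\leq p\iff\sigma_m^q\text{ is surjective for all }q\leq p.
\end{equation}

Consequently, for each large $m$, the variety $\Sigma$ is pre-$p$-Du Bois at $x$ if and only if $(B_p)$ holds and $\sigma_m^q$ is surjective for $q\leq p$. With Lemma \ref{S}(2), this proves (2).

If $L\otimes A^{-3}$ is globally generated, then every $\sigma_m^q$ is surjective, by Lemmas \ref{easy}(2) and \ref{S}(1). The last assertion of (1) now follows from \eqref{H1} and \eqref{nak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (ii). By \eqref{Q3} and Lemma \ref{S}, condition $(B_p)$ holds, and $(S_q)$ holds at every point for $q\leq p$. So Theorem \ref{A} gives (i).

Assume (i). By Theorem \ref{A} and Lemma \ref{S}(2), $(B_p)$ holds and $\sigma_1^q$ is surjective at every point for $q\leq p$. The filtration on $T^q_1$ has only one step. So $\ev_1^q$ is surjective by Lemma \ref{S}(1), and (iii) follows.

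Finally, if $L$ separates $2$-jets, then (iii) implies (ii) by Proposition \ref{jets} and \eqref{Q3}.
\end{proof}

\subsection{Reflexivity of $\cH^0(\DB^k_\Sigma)$}

In \cite{ORS}, forms on $\Phi$ are lifted to $\PP$ by a vanishing theorem. We lift them explicitly, which is why no positivity is needed.

\begin{proof}[Proof of Theorem \ref{D}]
The exact triangle
$$\DB_\Sigma^k\to\mathbf Rt_*\Omega_\PP^k\oplus\Omega_X^k\to\mathbf R\pi_*\Omega_\Phi^k\xrightarrow{+1}$$
of \cite{DB} identifies $\cH^0(\DB^k_\Sigma)$ with the kernel of $t_*\Omega^k_\PP\to(\pi_*\Omega_\Phi^k)/\Omega_X^k$. As $\Phi$ is a smooth blow-up of $X\times X$, we have
$$\pi_*\Omega_\Phi^\bullet=\Omega_X^\bullet\otimes_\C H^0(\Omega_X^\bullet).$$

The image of $t_*\Omega_\PP^\bullet$ in this algebra is a subalgebra. It contains $\Omega_X^\bullet\otimes1$, since forms on $X$ lift locally to K\"ahler forms on $\Sigma$. For $\omega\in H^0(\Omega_X^a)$, the form $\omega\otimes1+1\otimes\omega$ on $\Phi$ is invariant under the exchange of the factors. It descends to $X^{[2]}$, and the pull-back of the descended form to $\PP$ is a lift. So the image is the whole algebra, and we obtain an exact sequence
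\begin{equation}\label{H0}
0\to\cH^0(\DB_\Sigma^k)\to t_*\Omega_\PP^k\to\bigoplus_{a\geq1}\Omega_X^{k-a}\otimes H^0(\Omega_X^a)\to0.
\end{equation}
By Hodge symmetry, the last term is zero exactly when $H^a(\cO_X)=0$ for $\max\{1,k-n\}\leq a\leq\min\{k,n\}$. The map $\delta_k$ is an isomorphism if and only if this holds and the inclusion $\phi_k:t_*\Omega_\PP^k\to j_{U*}\Omega_U^k$ is surjective.

For $k\leq n-1$, the map $\phi_k$ is an isomorphism for every $3$-very ample $L$. This is shown in \cite[\S3]{ORS}; compare \cite{Fle}. So the theorem holds in this range.

For $k\geq n$, the condition in the theorem includes $H^0(K_X)=0$. Assume this vanishing. Since $M_x$ is effective, $H^0(K_{F_x}-jM_x)=0$ for all $j\geq0$ and all $x$. Hence $\pi_*(\omega_\PP((j+1)\Phi)|_\Phi)=0$ for $j\geq0$, and $\phi_{2n+1}$ is an isomorphism. By \cite[Theorem 1.4]{KS}, if forms of one degree extend from the smooth locus to a resolution, then so do forms of every lower degree. Thus every $\phi_k$ is an isomorphism.

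It remains to prove necessity for $k=2n+1$. Grauert--Riemenschneider vanishing gives
$$t_*\omega_\PP(\Phi)/t_*\omega_\PP\cong\pi_*\omega_\Phi=\omega_X\otimes H^0(K_X).$$
So $\phi_{2n+1}$ is not surjective when $H^0(K_X)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By \eqref{H0}, $\cH^0(\DB_\Sigma^0)=t_*\cO_\PP$. So $\Sigma$ is seminormal if and only if it is normal. Its singular locus has codimension $n+1$, so the codimension condition is $2p\leq n$. If $\Sigma$ is normal, then $\cH^0(\DB_\Sigma^k)$ is reflexive if and only if $\delta_k$ is an isomorphism. Now apply Theorems \ref{B} and \ref{D}.
\end{proof}

\subsection{Sharpness of the bounds}

\begin{proof}[Proof of Theorem \ref{C}\textup{(2)}]
Let $A=\cO_X(1)$. As $c\geq3$, Theorem \ref{A}(1) shows that $\Sigma$ is pre-$p$-Du Bois if and only if $(B_p)$ holds. The bundle $K_X=\cO_X(e-n-2)$ is nef, and
$$(q+1)K_X+q(n+2)A=\cO_X\big((q+1)e-n-2\big).$$
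So if $c\geq(p+1)e-n-1$, then $(B_p)$ holds by Proposition \ref{bott}(2).

Suppose instead that $s:=(p+1)e-n-2-c\geq0$. By \eqref{atiyah}, it suffices to show that $H^{n-p}(\widetilde\Omega^p(c))\neq0$. This is the classical computation with the Jacobian ring, which we recall. For $p=0$, the group is dual to $H^0(\cO_X(s))\neq0$.

Let $p\geq1$, let $f$ be the equation of $X$, and let $V=H^0(\cO_{\PP^{n+1}}(1))$. The sequence
$$0\to\cO_X(-e)\xrightarrow{df}V\otimes\cO_X(-1)\to\widetilde\Omega^1\to0$$
gives a resolution
$$0\to\cO_X(c-pe)\to V\otimes\cO_X(c-(p-1)e-1)\to\cdots\to{\textstyle\bigwedge^pV}\otimes\cO_X(c-p)\to\widetilde\Omega^p(c)\to0.$$
Its hypercohomology spectral sequence lies in the rows $0$ and $n$ and in the columns $-p,\dots,0$. As $p<n$, it degenerates at $E_2$. Hence $H^{n-p}(\widetilde\Omega^p(c))$ is the kernel of
$$H^n(\cO_X(c-pe))\to V\otimes H^n(\cO_X(c-(p-1)e-1)).$$
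By Serre duality, this kernel is dual to the degree $s$ part of the Jacobian ring of $f$. That ring is nonzero in every degree from $0$ to $(n+2)(e-2)$. Since $e\geq n+2$ and $p\leq n-1$, we have $0\le s\leq ne-n-2\leq(n+2)(e-2)$. So the kernel is nonzero.
\end{proof}

\end{document}
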